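\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\bX{\mathbf{X}}
\def\n{\mathbf{n}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Wr}{Wr}
\newtheorem{defi}{Definition}[section]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Flat fronts and complete Ribaucour pairs of minimal surfaces on every open Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mart\'{\i}nez, Roitman and Tenenblat associated to a flat front in $\H^3$ a Ribaucour pair of minimal surfaces in $\R^3$, which may be branched and is in general defined only on a covering. We prove that every open Riemann surface carries a weakly complete flat front for which both minimal surfaces are complete immersions of the surface itself, with any prescribed flux. This follows from a Runge type theorem in which branch points and periods are the only constraints. In contrast, a pair with finite total curvature and embedded ends has genus at most one, and in genus zero its members are given by a Wronskian formula.
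\end{abstract}

\noindent 2020 {\it Mathematics Subject Classification}: 53A10, 53A35, 53C42, 32E30

\noindent {\it Keywords:} Minimal surfaces, flat fronts, Ribaucour transformations, Runge approximation.

\section{Introduction}

A flat front in hyperbolic space $\H^3$ is described by its two hyperbolic Gauss maps, which are meromorphic functions $G_+$ and $G_-$ on a Riemann surface $\Sigma$, see \cite{GMM,KUY}. Mart\'{\i}nez, Roitman and Tenenblat \cite[Theorems 3.2 and 3.3]{MRT} discovered that the same functions are the Gauss maps of two minimal surfaces $Z^+$ and $Z^-$ in $\R^3$ related by a Ribaucour transformation. Hertrich-Jeromin and Honda \cite{HH} later derived this from a permutability theorem for isothermic surfaces.

The construction is essentially local. The surfaces $Z^\pm$ may have branch points, they may exist only on a covering of $\Sigma$, and nothing is asserted about their completeness. If one starts instead from a complete minimal surface, its transform is usually multivalued and acquires new ends. The complete pairs that we have found in the literature have genus zero and come from the Enneper surface, the catenoid or the trinoid, see \cite{CFT,MRT} and the recent work of Takeshita and Yasumoto \cite{TY}. Each side of the correspondence, taken alone, is known to be flexible: every open Riemann surface carries complete minimal immersions \cite{AL,AFL} and, by a theorem of Alarc\'on \cite{A}, proper flat fronts. The latter result gives no control on the minimal surfaces of the front.

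In this work we show that the correspondence can be realized globally on every open Riemann surface $\Sigma$. There is always a weakly complete flat front on $\Sigma$ such that $Z^+$ and $Z^-$ are both single valued, unbranched and complete on $\Sigma$, and their common flux can be prescribed (Corollary \ref{cor}). In particular, the transformation creates no new ends. More generally, any non totally umbilical flat front given near a compact Runge domain can be approximated by fronts on $\Sigma$ with complete minimal surfaces, with no new branch points, and with any periods that extend the given ones (Theorem \ref{main}).

We follow the scheme of approximation and period correction of Alarc\'on, Forstneri\v{c} and L\'opez \cite{AFL}, use the labyrinths of Jorge and Xavier \cite{JX}, and keep one function almost fixed during each deformation, as in \cite{AFeL,A}. Critical points are avoided by exponential factors, as in \cite{GN}. Two points are specific to our problem. First, the conditions that $G_+$ and $G_-$ never meet and never branch can be decoupled, by working with two suitable $1$-forms. Second, the function that we keep fixed is not a coordinate of either minimal surface. It belongs to the flat front, and it bounds the metric from below only along paths of bounded length. This turns out to be enough.

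Finite total curvature is much more rigid. If both surfaces are complete, with finite total curvature and embedded ends, we prove that the genus is at most one, and we find their Weierstrass data in genus zero (Theorem \ref{ftc}). We do not decide whether genus one occurs.

The paper is arranged as follows. Section \ref{data} describes the branch points, metrics and periods of the minimal surfaces of a flat front. Section \ref{global} contains the global theorems. In Section \ref{examples} two examples illustrate their hypotheses, and Section \ref{final} lists what remains open.

\section{The minimal surfaces of a flat front}\label{data}

\subsection{Gauss pairs}

We put
$$\n(g)=\Big(\tfrac12(1-g^2),\ \tfrac i2(1+g^2),\ g\Big).$$
The minimal surface with Weierstrass data $(\omega,g)$ is $\Re\int\n(g)\,\omega$, and its line element is $\frac12(1+|g|^2)|\omega|$.

\begin{defi}{\rm
A {\sl Gauss pair} on a connected Riemann surface $U$ is a pair $G=(G_+,G_-)$ of non-constant meromorphic functions, with $G_+\neq G_-$ at every point, such that the forms
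\begin{equation}\label{ab}
\alpha=\frac{dG_+}{D},\qquad \beta=-\frac{dG_-}{D},\qquad\text{where } D=G_--G_+,
\end{equation}
have purely imaginary periods. The poles and branch points of $G_\pm$ are its {\sl special points}.}
\end{defi}

The special points are exactly the zeros and poles of $\alpha$ and $\beta$. At a pole of $G_+$ (resp. $G_-$) of order $m$, the form $\alpha$ (resp. $\beta$) has a simple pole with residue $m$. Moreover $\alpha+\beta=-dD/D$. Set
$$a=\exp\int\alpha,\qquad b=\frac1{aD},\qquad v_+=a\,(1,G_+),\qquad v_-=b\,(1,G_-).$$
The maps $v_\pm$ are holomorphic on the universal cover, $\det(v_+,v_-)=1$, and $db=b\beta$. The functions $|a|$, $|b|$ and $|v_\pm|$ are single valued. Differentiation gives
\begin{equation}\label{frame}
dv_+=\theta_+v_-,\qquad dv_-=\theta_-v_+,\qquad \theta_+=\frac{da}{b},\quad\theta_-=\frac{db}{a}.
\end{equation}

Let $N^\pm$ be the unit vectors whose stereographic projections are $G_\pm$. By \cite[Theorem 2.11]{KUY}, in the form given in \cite[Theorem 3.1]{MRT}, the map
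\begin{equation}\label{front}
\bX=\tfrac12|v_+|^2(1,N^+)+\tfrac12|v_-|^2(1,N^-)
\end{equation}
into the hyperboloid model of $\H^3$ is a flat front if and only if $G_+$ and $G_-$ have no common branch point. Every non totally umbilical flat front arises in this way. Its umbilics are the branch points of $G_\pm$, and the constant of integration in $a$ selects one front in a parallel family. A flat front on a Riemann surface will always have holomorphic hyperbolic Gauss maps. It is {\sl weakly complete} if $|\theta_+|^2+|\theta_-|^2$ is a complete metric, see \cite{KRUY}.

The Ribaucour pair of \cite[Theorem 3.2]{MRT} is
\begin{equation}\label{wd}
Z^\pm=\Re\int\Phi^\pm,\qquad \Phi^\pm=\n(G_\pm)\,\omega_\pm,\qquad \omega_\pm=\frac{4\,dG_\mp}{D^2}.
\end{equation}
Both surfaces have the Hopf differential $Q=\omega_+dG_+=\omega_-dG_-$, up to the usual constant factor. We denote their line elements by $ds_\pm$. These are single valued on $U$, and we call them complete if every divergent path has infinite length.

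\begin{pro}\label{basic}
The forms $\Phi^\pm$ are holomorphic on $U$. The zeros of $\Phi^\pm$ are the branch points of $G_\mp$, with the same orders, and
\begin{equation}\label{metric}
ds_\pm=2|v_\pm|^2|\theta_\mp|.
\end{equation}
Moreover, $\Phi^+$ and $\Phi^-$ have the same period map $\cP_G:H_1(U,\Z)\to\C^3$. Thus $Z^+$ and $Z^-$ are both immersions of $U$ if and only if $G_\pm$ have no branch points and $\Re\cP_G=0$. Their flux is then $\Im\cP_G$.
\end{pro}
\begin{proof}
From \eqref{ab} and \eqref{frame}, $\omega_+=-4a^2\theta_-$ and $\omega_-=4b^2\theta_+$, which gives \eqref{metric}. The vector $a^2\n(G_+)$ is quadratic in $v_+$, holomorphic and never zero. The form $\theta_-=\det(dv_-,v_-)$ vanishes exactly to the branching order of $G_-$. The same holds with the signs exchanged. Finally $\Phi^+-\Phi^-=dV$, where
$$V=\frac{2}{G_+-G_-}\big(1-G_+G_-,\ i(1+G_+G_-),\ G_++G_-\big)$$
is holomorphic on $U$.
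\end{proof}

One checks that $\Re V=4(N^+-N^-)/|N^+-N^-|^2$. Hence, with $Z^+-Z^-=\Re V$, the two surfaces envelop a congruence of spheres on all of $U$. This formula for the difference is due to \cite{HH}.

\begin{remark}\label{moeb}{\rm
Applying one M\"obius transformation to both $G_+$ and $G_-$ corresponds to an isometry of $\H^3$. It changes $\alpha$ by the logarithmic derivative of a meromorphic function, and $\Phi^\pm$ by a constant linear map. Exchanging $G_+$ and $G_-$ exchanges $\alpha$ with $\beta$ and $\Phi^+$ with $\Phi^-$.}
\end{remark}

The next estimate is the source of completeness.

\begin{lem}\label{estimate}
Along a path that starts at $p_0$ and has $ds_+$-length at most $\Lambda$, we have
\begin{equation}\label{lower}
ds_+\geq \frac{2|db|}{R}\quad\text{and}\quad ds_+\geq2|a|\,|db|,\qquad\text{where } R=|v_-(p_0)|\,e^{\Lambda/2}.
\end{equation}
If $ds_+$ is complete and $\bX$ is a front, then $\bX$ is weakly complete.
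\end{lem}
\begin{proof}
Since $|v_+||v_-|\geq1$, \eqref{frame} and \eqref{metric} give
$$\big|d\log|v_-|\big|\leq\frac{|v_+||\theta_-|}{|v_-|}\leq|v_+|^2|\theta_-|=\tfrac12ds_+.$$
So $|v_-|\leq R$ and $|v_+|\geq1/R$ along the path. As $|v_+|\geq|a|$, we have $ds_+=2|v_+|^2|db|/|a|\geq2|v_+||db|$, and both inequalities follow.

On a path of finite length for $|\theta_+|^2+|\theta_-|^2$, the vectors $v_\pm$ are bounded by \eqref{frame} and Gronwall's inequality. By \eqref{metric} such a path has finite $ds_+$-length.
\end{proof}

\subsection{Variation of the periods}

On the connected manifold $Y=\{(x,y)\in\C^2: x\neq y\}$ consider the $\C^4$-valued form
$$\sigma=\Big(\frac{dx}{y-x},\ \frac{4\,\n(x)\,dy}{(y-x)^2}\Big),$$
so that $G^*\sigma=(\alpha,\Phi^+)$. We call $G$ {\sl nondegenerate} if $G_-$ is not a M\"obius transform of $G_+$. Equivalently, $1,G_+,G_-,G_+G_-$ are linearly independent, so this is an open condition.

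\begin{lem}\label{variation}
Let $G$ be nondegenerate and let $I\subset U$ be a smooth arc without special points. As $\varphi$ ranges over the smooth complex functions supported in the interior of $I$, the vector $\frac{d}{dt}\big|_{t=0}\int_I(G_++t\varphi,G_-)^*\sigma$ takes every value in $\C^4$.
\end{lem}
\begin{proof}
After an integration by parts, this vector is
$$\int_I\varphi\,\Big(1,\ 4\n'(G_+)+\frac{8\n(G_+)}{D}\Big)\frac{dG_-}{D^2}.$$
The components of $\n$ form a basis of the polynomials of degree at most two. If the lemma fails, there are therefore a constant $\kappa$ and such a polynomial $m$, not both zero, with
$$\kappa+m'(G_+)+2m(G_+)/D=0$$
on $I$, and hence on $U$. Then $m\neq0$, so $\kappa+m'(G_+)\not\equiv0$, and
$$G_-=\frac{\kappa G_++G_+m'(G_+)-2m(G_+)}{\kappa+m'(G_+)}.$$
The quadratic terms in the numerator cancel. Thus $G_-$ is a M\"obius transform of $G_+$, a contradiction.
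\end{proof}

\begin{lem}\label{generic}
A Gauss pair defined near a compact connected set $K$ is, on a neighborhood of $K$, a limit of nondegenerate Gauss pairs with the same branch points, branching orders and period map.
\end{lem}
\begin{proof}
Suppose that $G_-=T\circ G_+$ with $T$ a M\"obius transformation. Then $G_+$ omits the fixed points of $T$. By Remark \ref{moeb} we may assume that $T(z)=z+1$, or that $T(z)=z+z/k$ with $k\neq0,-1$. Replace $T$, respectively, by
$$T_\epsilon(z)=z+1+\epsilon z^2\qquad\text{or}\qquad T_\epsilon(z)=z+\frac{z}{k+\epsilon z^2}.$$
For $\epsilon\neq0$ these are not M\"obius transformations. Fix a disk centered at $0$ containing $G_+(K)$ in its interior, and puncture it at $0$ in the second case. For small $\epsilon$, the map $T_\epsilon$ has no fixed or critical points there. The form $(z,T_\epsilon(z))^*\sigma$ is holomorphic on the disk in the first case. In the second case its only pole is $0$, with residue $(k,\,4(k^2+k)\n'(0))$. In both cases its periods are independent of $\epsilon$. So $(G_+,T_\epsilon\circ G_+)$ has the required properties.
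\end{proof}

\section{Complete Ribaucour pairs}\label{global}

In Subsections \ref{ext} and \ref{link}, $\Sigma$ is a connected open Riemann surface. A {\sl domain} is a compact connected subsurface with smooth boundary. A compact set is {\sl Runge} if its complement has no relatively compact component. We use the following classical facts on an open Riemann surface $W$, see \cite[Chapter 1]{AFL}.
\begin{itemize}
\item Every divisor is the divisor of a meromorphic $1$-form, and every class in $H^1(W,\Z)$ is represented by a holomorphic map $W\to\C\setminus\{0\}$.
\item (Mergelyan--Bishop.) A function that is continuous on a compact Runge set and holomorphic in its interior is a uniform limit of holomorphic functions on $W$. These can be chosen to agree with it at finitely many given points.
\end{itemize}

\subsection{Extension of Gauss pairs}\label{ext}

Fix a homomorphism $\cP:H_1(\Sigma,\Z)\to\C^3$, a domain $K_0$, and a nondegenerate Gauss pair $G^0$ near $K_0$ whose periods are given by $\cP$ and which has no special points on $\partial K_0$. Fix also a non-special interior point $p_0\in K_0$ and a value $a(p_0)\neq0$.

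A Gauss pair on a connected open set containing $K_0$ will be called {\sl admissible} if:
\begin{itemize}
\item it is nondegenerate, agrees with $G^0$ at $p_0$, and has the periods given by $\cP$;
\item its forms $\alpha$ and $\beta$ have no zeros or poles outside $K_0$, and have on $K_0$ the same divisors and residues as those of $G^0$.
\end{itemize}
All admissible pairs have the same poles and branch points, with the same orders. A pair is recovered from its forms by integrating, from $p_0$,
\begin{equation}\label{system}
da=a\alpha,\quad db=b\beta,\quad dG_+=\frac{\alpha}{ab},\quad G_-=G_++\frac1{ab},\quad \Phi^+=-4ab\,\n(G_+)\beta.
\end{equation}

We say that $\widetilde G$ is {\sl close to} $G$ on a domain $K\supset K_0$ if $\widetilde\alpha/\alpha$ and $\widetilde\beta/\beta$ are uniformly close to $1$ on $K$. The differences $\widetilde\alpha-\alpha$ and $\widetilde\beta-\beta$ are then holomorphic and small. By \eqref{system}, and by the maximum principle near the special points, the Gauss maps, the fronts and the forms $\Phi^\pm$ are close on $K$. Also, $|\widetilde a|/|a|$, $|\widetilde b|/|b|$ and $d\widetilde s_\pm/ds_\pm$ are close to $1$.

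We shall also need connected sets $S$ obtained from a domain $K\supset K_0$ by adding finitely many disjoint closed disks outside $K$, and disjoint smooth arcs that meet $K$ and the disks only at their end points, transversally. An {\sl admissible pair on $S$} is an admissible pair near $K$, together with continuous nowhere vanishing extensions of $\alpha$ and $\beta$ to the arcs and disks, holomorphic inside the disks. We require that \eqref{system} give single valued $G_\pm$ and $|a|$ on $S$, and that the periods of $\Phi^+$ be given by $\cP$. Closeness on $S$ is defined as above.

\begin{lem}\label{runge}
Let $S$ be a deformation retract of an open set $W\subset\Sigma$. Every admissible pair $G$ on $S$ is the limit on $S$ of admissible pairs $G^n$ on $W$.

If $\beta$ extends to a meromorphic form on $W$ with no zeros or poles outside $K_0$, we may also require that $\beta_n/\beta\to1$ and $|b_n|/|b|\to1$ locally uniformly on $W$.
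\end{lem}
\begin{proof}
Choose meromorphic forms $\alpha^\circ,\beta^\circ$ on $W$ with the divisors of $\alpha,\beta$. After multiplying them by nowhere vanishing functions with suitable winding numbers, we have
$$\alpha=e^f\alpha^\circ,\qquad\beta=e^g\beta^\circ\qquad\text{on } S,$$
with $f,g$ continuous on $S$ and holomorphic in its interior. Take holomorphic functions $f_n,g_n$ on $W$ that converge to $f,g$ uniformly on $S$ and agree with them at the special points. In the situation of the last assertion, take $\beta^\circ=\beta$ and $g_n=g=0$.

Next we correct the periods. Choose loops $C_1,\dots,C_l$ in $S$, meeting only at $p_0$ and avoiding the special points, that are simple and form a basis of $H_1(S,\Z)=H_1(W,\Z)$. Their union $C$ is Runge in $W$. Each $C_j$ contains a smooth arc $I_j\subset\operatorname{int}K\setminus\{p_0\}$. For continuous functions $u,w$ on $C$, integrate \eqref{system} along $C_j$ with the forms $(e^u\alpha,e^w\beta)$. Let $\Psi_j(u,w)\in\C^6$ consist of the final values of $G_+$ and $G_-$, the integral of $e^u\alpha$ and the integral of $\Phi^+$. Then $\Psi=(\Psi_1,\dots,\Psi_l)$ is holomorphic on the Banach space of pairs $(u,w)$.

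We claim that $d\Psi(0)$ is onto. Perturb $G_\pm$ along $C_j$ to $G_\pm+t\varphi_\pm$. Here $\varphi_\pm$ vanish up to the beginning of $I_j$ and near it, and equal $\lambda G_\pm+\mu$ near the end of $I_j$ and afterwards, with $\lambda,\mu\in\C$. The forms \eqref{ab} are invariant under affine maps, so they change only inside $I_j$, and only $\Psi_j$ is affected. Its first two components have the derivatives $\lambda G_\pm(p_0)+\mu$, which are arbitrary because $G_+(p_0)\neq G_-(p_0)$. By Lemma \ref{variation}, the perturbations with $\varphi_-=0$ and $\varphi_+$ supported in $I_j$ give arbitrary derivatives to the other four components, while fixing the first two. This proves the claim.

By the Mergelyan--Bishop theorem, there are now pairs $(u_i,w_i)$, $1\le i\le 6l$, of holomorphic functions on $W$ that vanish at the special points, such that $t\mapsto\Psi(\sum t_i(u_i,w_i))$ has invertible differential at $0\in\C^{6l}$. The holomorphic maps
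$$t\longmapsto\Psi\Big((f_n-f,\,g_n-g)+\sum t_i(u_i,w_i)\Big)$$
converge to it locally uniformly. For large $n$ they therefore take the value $\Psi(0)$ at points $t^n\to0$. Put
$$\alpha_n=\exp\Big(f_n+\sum t^n_iu_i\Big)\alpha^\circ,\qquad\beta_n=\exp\Big(g_n+\sum t^n_iw_i\Big)\beta^\circ.$$
These forms have the divisors and residues of $\alpha,\beta$, and they converge to them on $S$.

It remains to recover the pair. The function $D_n=D(p_0)\exp(-\int(\alpha_n+\beta_n))$ closes up along each $C_j$, and the residues are integers. So $D_n$ is meromorphic on $W$ and has the divisor of $D$. The form $D_n\alpha_n$ has poles only at the poles of $\alpha$. There $D_n\beta_n$ is holomorphic, so $D_n\alpha_n=-dD_n-D_n\beta_n$ has no residue. Its periods along the $C_j$ vanish as well. Hence
$$G^n_+=G_+(p_0)+\int_{p_0}D_n\alpha_n,\qquad G^n_-=G^n_++D_n$$
are meromorphic on $W$. They never agree, since $D_n$ has no zeros and they have no common pole. Their forms are $\alpha_n,\beta_n$, and the periods of $\alpha_n$ and $\Phi^+_n$ are those of $G$. For large $n$ the pair is nondegenerate, and so it is admissible. The last assertion follows from $\beta_n=\exp(\sum t_i^nw_i)\beta$.
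\end{proof}

\begin{lem}\label{handle}
Let $S=K\cup\gamma$, where $\gamma$ is an arc with both end points on $\partial K$. Every admissible pair near $K$ extends to an admissible pair on $S$.
\end{lem}
\begin{proof}
Close $\gamma$ up to a loop $C$ by a path in $K$ without special points. We must extend $G$ over $\gamma$ as a smooth path in $Y$ whose two components have nowhere vanishing derivative. It suffices to do this with $\int_CG^*\sigma=(0,\cP(C))$, which prescribes the integral over $\gamma$.

Let $I$ be a short initial subarc of $\gamma$ on which $G$ is already defined, and let $y\in Y$ be the final point of $G|_I$. By Lemma \ref{variation} and the implicit function theorem, there is a ball $B\subset\C^4$ centered at $0$ with the following property. Every vector of $B$ is the change in $\int_IG^*\sigma$ caused by a small perturbation of $G_+$ inside $I$, which keeps the path in $Y$ and keeps $dG_+\neq0$.

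Going back along $G|_I$ and returning along the perturbed path gives a loop at $y$. So the additive group of the periods of $\sigma$ on piecewise smooth loops at $y$ contains $B$, and it is therefore all of $\C^4$. Consequently $G|_I$ can be continued over $\gamma$ as a piecewise smooth path in $Y$ that agrees with $G$ near the other end and has the prescribed integral.

Now modify this path slightly, away from $I$ and from the other end, so that it becomes smooth and neither component has a vanishing derivative. This is possible by general position, since each derivative is a real curve in $\C$. If the modification is small enough, it changes the integral by a vector of $B$. We cancel that change by a perturbation inside $I$.
\end{proof}

\begin{lem}\label{long}
Let $K_0\subset K\subset\operatorname{int}L$, where $K$ and $L$ are domains and $A=L\setminus\operatorname{int}K$ is a collar of $\partial K$. Let $\Lambda>0$ and choose a sign. Every admissible pair near $K$ can be approximated on $K$ by admissible pairs near $L$ for which every path in $L$ from $p_0$ to $\partial L$ has $ds_\pm$-length greater than $\Lambda$, for the chosen sign.
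\end{lem}
\begin{proof}
By Remark \ref{moeb} we may take the sign $+$. By Lemma \ref{runge} we may assume that $G$ is admissible on a neighborhood $W$ of $L$ that deformation retracts onto $K$. Then $|db|$ is the line element of a Riemannian metric on $A$. The number $R=|v_-(p_0)|e^{\Lambda/2}$ is the same for all admissible pairs.

Identify each component of $A$ with $[0,1]\times\R/\Z$, and consider in it the arcs
$$J_k=\Big\{\frac{k}{\nu+1}\Big\}\times\Big\{s:\operatorname{dist}\Big(s,\frac k2\Big)\geq\frac18\Big\},\qquad k=1,\dots,\nu.$$
A path that crosses $A$ and misses these arcs must go through $\nu$ gaps lying alternately on opposite sides. For large $\nu$ its $|db|$-length exceeds $\Lambda R$. Thicken the arcs to disjoint closed disks in $\operatorname{int}A$, and let $T$ be their union. Then there is $\delta>0$ such that every path crossing $A$
\begin{equation}\label{alt}
\text{has $|db|$-length $>\Lambda R$, \ or has $|db|$-length $\geq\delta$ inside $T$.}
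\end{equation}

Join each disk to $K$ by an arc, so as to obtain a set $S$ as above that is a deformation retract of $W$. Keep $\beta$ on $S$, and keep $\alpha$ on $K\cup T$. On each arc, replace $\alpha$ by a nowhere vanishing form that agrees with it near the end points and whose integral, from $K$ to the disk, has large real part. This multiplies $|a|$ on the disk by a large constant. As $S$ has no new loops, we obtain an admissible pair on $S$ with $|a|>\Lambda/\delta$ on $T$. By Lemma \ref{runge} there is an admissible pair $\widetilde G$ on $W$, as close to $G$ on $K$ as we wish, with
$$|\widetilde a|>\Lambda/\delta\quad\text{on }T,\qquad|d\widetilde b|\geq\tfrac12|db|\quad\text{on }A.$$

Suppose that a path from $p_0$ to $\partial L$ has $d\widetilde s_+$-length at most $\Lambda$. By \eqref{lower}, along this path we have $d\widetilde s_+\geq|db|/R$ in $A$ and $d\widetilde s_+>(\Lambda/\delta)|db|$ in $T$. In either case of \eqref{alt} its length exceeds $\Lambda$, a contradiction.
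\end{proof}

\subsection{The global link between flat fronts and minimal surfaces}\label{link}

We can now prove our main result.

\begin{teo}\label{main}
Let $\Sigma$ be an open Riemann surface, $K\subset\Sigma$ a Runge domain, and $\bX$ a non totally umbilical flat front near $K$, with Gauss pair $G$. Let $\cP:H_1(\Sigma,\Z)\to\C^3$ be any homomorphism that agrees with $\cP_G$ on $H_1(K,\Z)$. Then there are weakly complete flat fronts $\widetilde\bX:\Sigma\to\H^3$, with Gauss pairs $\widetilde G$, such that:
\begin{enumerate}
\item $\widetilde\bX$, $\widetilde G_\pm$ and $\widetilde\Phi^\pm$ approximate $\bX$, $G_\pm$ and $\Phi^\pm$ uniformly on $K$, as closely as desired;
\item the period map of $\widetilde\Phi^+$ and of $\widetilde\Phi^-$ is $\cP$;
\item the branch points of $\widetilde Z^\pm$ are those of $Z^\pm$ in $K$, with the same orders;
\item both $d\widetilde s_+$ and $d\widetilde s_-$ are complete on $\Sigma$.
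\end{enumerate}
In particular, if $\bX$ has no umbilics in $K$ and $\Re\cP=0$, then $\widetilde Z^+,\widetilde Z^-:\Sigma\to\R^3$ are complete conformal minimal immersions that form a Ribaucour pair.
\end{teo}
\begin{proof}
By Lemma \ref{generic} we may assume that $G$ is nondegenerate. Enlarge $K$ slightly to a Runge domain $K_0$ with $K\subset\operatorname{int}K_0$ and with no special points in $K_0\setminus K$. We use the notation of Subsection \ref{ext} with $G^0=G$, choosing $a(p_0)$ so that \eqref{front} gives $\bX$.

Exhaust $\Sigma$ by Runge domains $K_0\subset K_1\subset\cdots$, each contained in the interior of the next, such that $K_j$ deformation retracts onto $K_{j-1}$ or onto $K_{j-1}$ with one arc attached. Such an exhaustion is obtained from any exhaustion by Runge domains by adding the $1$-handles one at a time.

Suppose that an admissible pair $G^{j-1}$ near $K_{j-1}$ has been chosen. By Lemma \ref{handle}, if an arc is attached, and by Lemma \ref{runge}, it can be approximated on $K_{j-1}$ by an admissible pair near $K_j$. Apply Lemma \ref{long} to this pair, with $L=K_j$ and a slightly smaller copy of $K_j$ that contains $K_{j-1}$. We obtain an admissible pair $G^j$ near $K_j$ such that
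\begin{itemize}
\item $|\alpha_j/\alpha_{j-1}-1|<\epsilon_j$ and $|\beta_j/\beta_{j-1}-1|<\epsilon_j$ on $K_{j-1}$;
\item the distance from $p_0$ to $\partial K_j$ is at least $j$, for $ds_+$ if $j$ is even and for $ds_-$ if $j$ is odd.
\end{itemize}
Here $\epsilon_j>0$ may be chosen after $G^{j-1}$.

If the $\epsilon_j$ decrease fast enough, then for each $i$ the quotients $\alpha_j/\alpha_i$ and $\beta_j/\beta_i$ converge on $K_i$ to functions that are as close to $1$ as we prescribe. The limit forms have the same divisors and residues as before. By \eqref{system}, the pairs $G^j$ converge to an admissible pair $\widetilde G$ on $\Sigma$. We may arrange that it is as close to $G$ on $K_0$ as desired, and that its line elements are at least half those of $G^j$ on $K_j$ for every $j\geq1$.

Admissibility and Proposition \ref{basic} give 2 and 3. The functions $\widetilde G_\pm$ have no common branch point, so $\widetilde\bX$ is a flat front, and 1 holds. A divergent path from $p_0$ meets every $\partial K_j$. Its $d\widetilde s_+$-length is therefore at least $j/2$ for all even $j$, and its $d\widetilde s_-$-length is at least $j/2$ for all odd $j$. This proves 4, and weak completeness follows from Lemma \ref{estimate}.
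\end{proof}

\begin{remark}{\rm
The two conditions in the last assertion cannot be weakened. If $G$ is, near $K$, a uniform limit of Gauss pairs whose minimal surfaces are single valued immersions, then $\Re\cP_G=0$ by continuity, and $G_\pm$ are unbranched by Hurwitz's theorem.}
\end{remark}

\begin{cor}\label{cor}
Let $\Sigma$ be any open Riemann surface and $F:H_1(\Sigma,\Z)\to\R^3$ any homomorphism. There is a weakly complete flat front $\Sigma\to\H^3$ without umbilics whose associated minimal surfaces $Z^+$ and $Z^-$ are both complete conformal immersions $\Sigma\to\R^3$, without umbilics and with flux $F$.
\end{cor}
\begin{proof}
Apply Theorem \ref{main} to a closed coordinate disk $K$, with $G=(z,z+1)$ and $\cP=iF$.
\end{proof}

\subsection{Finite total curvature and embedded ends}

We recall some facts from \cite{O,JM}. A complete minimal immersion with finite total curvature is defined on a compact Riemann surface with finitely many punctures, and its Weierstrass data extend meromorphically. An end is embedded exactly when $\n(g)\omega$ has a double pole. An embedded end is of catenoid type if $g$ is unbranched there, and planar otherwise.

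In the next statement, $\Wr$ denotes the Wronskian with respect to $t=\log z$.

\begin{teo}\label{ftc}
Let $M$ be a compact Riemann surface and $E_\pm\subset M$ finite sets. Let $Z^\pm:M\setminus E_\pm\to\R^3$ be complete minimal immersions with finite total curvature and embedded ends, whose Weierstrass data are as in \eqref{wd}. Then one of the following holds.
\begin{enumerate}
\item $M$ is a torus, all the ends are planar, and $E_+\cap E_-=\emptyset$.
\item $M$ is a sphere and each surface has exactly two ends of catenoid type. After a rotation, and in a suitable coordinate $z$, each surface has Weierstrass data
\begin{equation}\label{wr}
g=\frac{\Wr(\chi_1,\dots,\chi_r,z^{1/2})}{\Wr(\chi_1,\dots,\chi_r,z^{-1/2})},\qquad\omega\,dg=\kappa\,\frac{dz^2}{z^2},\qquad\chi_j=z^{m_j/2}+c_jz^{-m_j/2},
\end{equation}
for some $r\geq0$, integers $2\leq m_1<\dots<m_r$, $c_j\in\C\setminus\{0\}$ and $\kappa\in\R\setminus\{0\}$.
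\end{enumerate}
\end{teo}
\begin{proof}
Let $p\in M$. After a rotation, $G_\pm(p)$ are finite. Let $d_\pm\geq1$ be the local degrees of $G_\pm$ at $p$, and let $\ell\geq0$ be the order of $D$. The order of $\Phi^\pm$ is $d_\mp-1-2\ell$, and by hypothesis it is $0$ or $-2$. Hence $d_+,d_-\in\{2\ell-1,2\ell+1\}$.

If $\ell=0$, then $d_+=d_-=1$. If $\ell\geq1$, then $\ell\geq\min(d_+,d_-)\geq2\ell-1$, so $\ell=1$ and there are two possibilities:
\begin{itemize}
\item $d_+=d_-=1$, and $p$ is an end of catenoid type of both surfaces;
\item $\{d_+,d_-\}=\{1,3\}$, and $p$ is a planar end of the surface whose Gauss map has local degree $3$ and a regular point of the other.
\end{itemize}
The order of $Q$ is $d_++d_--2-2\ell$. Thus $Q$ has double poles at the ends of catenoid type, and no other poles or zeros. If there are $c$ such ends, then $4\operatorname{genus}(M)-4=-2c$. So either $M$ is a torus and $c=0$, which is case 1, or $M$ is a sphere and $c=2$.

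In the second case put the two ends at $z=0,\infty$, so that $Q=\kappa\,dt^2$ with $\kappa\neq0$. Let $(\omega,g)$ be the data of one of the surfaces and $N$ its unit normal. The residues of $\n(g)\omega$ are real vectors. At an end rotated so that $g=0$, the horizontal part of the residue is $(\frac12,\frac i2)\operatorname{Res}\omega$, and hence $\operatorname{Res}\omega=0$. It follows that the residue is $0$ at a planar end and $-\kappa N$ at an end of catenoid type. So $\kappa$ is real and, by the residue theorem, $N(\infty)=-N(0)$. We may assume that $g(0)=0$ and $g(\infty)=\infty$.

With primes denoting $d/dt$, the functions $\psi_1=(g')^{-1/2}$ and $\psi_2=g\psi_1$ solve an equation
\begin{equation}\label{hill}
\psi''=\big(\tfrac14+q\big)\psi,
\end{equation}
where $\frac14+q$ is $-\frac12$ times the Schwarzian derivative of $g$. The function $q$ is rational in $z$, vanishes at $0$ and $\infty$, and is unchanged by rotations. Its poles are the planar ends $t_j$. Rotate so that $g(t_j)=0$ and put $s=t-t_j$. Since $\omega=\kappa\psi_1^2dt$ has no residue, $\psi_1$ is a multiple of $s^{-1}(1+e_2s^2+e_3s^3+\cdots)$. Therefore
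$$\psi_1''/\psi_1=2s^{-2}-2e_2+O(s^2).$$
Thus $q=\sum_j\frac12\sinh^{-2}\big(\frac{t-t_j}2\big)$, and the Laurent expansion of $q$ at each $t_j$ has no linear term.

By a theorem of Chalykh, Feigin and Veselov \cite[Theorem 4.3 and its proof]{CFV}, every potential with these two properties has the form
$$q=-2\big(\log\Wr(\chi_1,\dots,\chi_r)\big)'',$$
with $\chi_j$ as in \eqref{wr} and integers $1\leq m_1<\dots<m_r$. We now use Crum's formulas \cite{Cr} for the solutions of \eqref{hill}.

If $m_1=1$, then $\Wr(\chi_2,\dots,\chi_r)/\Wr(\chi_1,\dots,\chi_r)$ is a non-zero solution that tends to $0$ at both $z=0$ and $z=\infty$. This is impossible, because $\psi_1$ and $\psi_2$ are asymptotic to non-zero multiples of $z^{-1/2}$ and $z^{1/2}$ at both points. So all $m_j\geq2$.

The functions $\Wr(\chi_1,\dots,\chi_r,z^{\pm1/2})/\Wr(\chi_1,\dots,\chi_r)$ are then solutions asymptotic to non-zero multiples of $z^{\pm1/2}$ at both points. Hence they are multiples of $\psi_2$ and $\psi_1$, respectively. This gives \eqref{wr} up to a constant factor in $g$. We remove the factor by rescaling $z$, which only changes the $c_j$.
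\end{proof}

For $r=0$, \eqref{wr} is the catenoid. Transforms of the catenoid with additional planar ends were constructed in \cite{CFT} and \cite[Section 4.1]{MRT}, and twice iterated ones in \cite{TY}.

\section{Examples}\label{examples}

\subsection{A front whose minimal surfaces need a covering}

On $\C\setminus\{0\}$ take $G=(z+\zeta,\,cz+\zeta)$, with $c\in\R\setminus\{0,1\}$ and $\zeta\in\C$. Then $\alpha=dz/((c-1)z)$, so $G$ is a Gauss pair, and changing $\zeta$ moves the front by an isometry of $\H^3$. The period on the unit circle is
$$\frac{8\pi i\,c}{(c-1)^2}\,(-\zeta,\ i\zeta,\ 1).$$
It is purely imaginary only for $\zeta=0$. So the covering in \cite[Theorem 3.2]{MRT} can be necessary, and whether it is depends on the position of the front. By Remark \ref{moeb}, the fronts of Corollary \ref{cor} with $F=0$ have single valued minimal surfaces in every position.

\subsection{Coverings of the trinoid}

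The transform of the trinoid in \cite[Section 4.2]{MRT} corresponds to $G=(z^2,z^5)$, for which
$$\omega_+=\frac{20\,dz}{(z^3-1)^2},\qquad\omega_-=\frac{8\,dz}{z^3(z^3-1)^2}.$$
Both surfaces are complete immersions, with common ends at the cube roots of unity. Pull the pair back by a finite covering of the sphere branched only over these three points. The result is again a pair of complete immersions with finite total curvature, and the genus can be arbitrarily large. So the embeddedness of the ends cannot be dropped from Theorem \ref{ftc}.

\section{Concluding remarks}\label{final}

\begin{itemize}
\item Our construction creates no new poles of $G_\pm$. In Corollary \ref{cor} they can therefore be taken to be holomorphic functions without critical points, so that both Gauss maps omit the same direction.
\item Theorem \ref{main} gives completeness but not properness. We do not know whether the front can at the same time be made proper, as the fronts in \cite{A} are, or whether $Z^+$ and $Z^-$ can both be made proper.
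\item We have not been able to decide whether case 1 of Theorem \ref{ftc} occurs. It requires a minimal torus with embedded planar ends and nowhere vanishing Hopf differential. The computation following \eqref{hill} then gives an elliptic potential with the same local behavior. For the relation between minimal tori with planar ends and elliptic solitons, see \cite{BT}.
\end{itemize}

\end{document}
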